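\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\rd}{{\rm d}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\Tor}{{\bf T}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cI}{{\cal I}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}

\title{A short proof of Fourier decay for surfaces\\ with vanishing curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Erd\H os and Salmhofer on the Fourier
transform of a measure $\mu$ carried by a surface whose Gauss curvature vanishes
along curves. The theorem is obtained in its sharp form,
$\wh\mu(\xi)=O(|\xi|^{-3/4})$, from integration by parts and van der Corput's
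lemma. We use no classification of singularities, no normal forms and no
stationary phase theorem. Plancherel's identity then gives $\wh\mu\in L^4$.
We also give a direct proof of the Four Denominator Estimate for the cubic
lattice, valid at all energies.
\end{abstract}

\section{Introduction}

\subsection{Notations and background}

Consider a smooth compact surface $\Sigma$ in $\bR^3$ or in
$\Tor^3=(\bR/2\pi\bZ)^3$, with area measure $\rd m$, principal curvatures
$\kappa_1,\kappa_2$ and Gauss curvature $K=\kappa_1\kappa_2$. For a smooth
density $f$ that vanishes near the boundary of $\Sigma$, put
\[
  \wh\mu(\xi)=\int_\Sigma e^{i\xi\cdot p}f(p)\,\rd m(p).
\]
We allow $K$ to vanish along curves, in the non-degenerate manner described in
Section~\ref{sec:thms}. Our aim is a short proof of
\begin{equation}\label{aim}
  |\wh\mu(\xi)|\le C\langle\xi\rangle^{-3/4}
  \qquad\mbox{and}\qquad \wh\mu\in L^4(\bR^3),
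\end{equation}
where $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.

The classical decay exponent is $1$ when $K$ has no zeros, and $1/2$ when one
only knows that $\kappa_1$ and $\kappa_2$ never vanish together \cite{Li,St}.
For the surfaces considered here, Erd\H os and Salmhofer \cite{ES} obtained the
exponent $3/4$ up to logarithms, with a constant that blows up in finitely many
directions. From this they deduced that $\wh\mu\in L^{4+\beta}$ for $\beta>0$,
and that the $L^4$-norm diverges at most logarithmically. Their proof rests on a
double dyadic decomposition and on volume estimates for its pieces.

Both statements have since been improved. The decay in \eqref{aim} follows from
the general theorems of Duistermaat \cite{Du} or of Ikromov and M\"uller
\cite{IM}, once the singularities of the phase have been identified. Taira
\cite{Ta} carried this out for the level sets of the lattice dispersion
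relation. The integrability theorem was improved by means of Randol maximal
functions in \cite{Ik}; see also \cite{AI}. Thus we claim novelty for the proof
of \eqref{aim}, and not for the estimates.

The closest earlier work, and the simplest proof known to us, is that of Cuenin
and Schippa \cite{CS}. They separate the regular points, the folds and the cusps
of the Gauss map, and compute a normal form in each degenerate case. For each
$\xi$ they then find the curve on which the phase is stationary in one variable,
apply a stationary phase theorem with parameters, and finish with van der
Corput's lemma in the other variable.

We keep their splitting $\frac34=\frac12+\frac14$ and their use of van der
Corput's lemma, and we dispense with the other steps. On a graph $z=h(x,y)$ we
take the slope $v=h_y$ as a coordinate. The curves $v=\mathrm{const}$ do not
depend on $\xi$, and they have two useful properties.
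\begin{itemize}
\item They point in the direction of zero curvature wherever $K=0$. A counting
argument therefore turns the hypotheses of \cite{ES} into the hypothesis of van
der Corput's lemma, in the same way at every point.
\item The $y$-derivative of the phase is constant along each of them. An
integration by parts in $y$ therefore produces a weight that does not interfere
with van der Corput's lemma. The integral of this weight is $O(|\xi|^{-1/2})$.
\end{itemize}
The individual devices are old. Such coordinates for maps of rank one go back to
Whitney \cite{Wh}, the function $g$ below is the partial Legendre transform of
$h$, and the regularized integration by parts is a standard tool (see, e.g.,
\cite[Chapter~8]{BCD}). For the $L^p$-bounds we combine decay with Plancherel's
identity, as is customary for dispersive equations. This also shows that the
$L^p$-bounds of \cite{ES} already follow from the classical exponent $1/2$.

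The results are stated in Section~\ref{sec:results}. Those on general surfaces
are proved in Section~\ref{sec:proof}. Section~\ref{sec:four} treats the lattice
and can be read independently.

\subsection{Motivation: the Anderson model}

In the proof of quantum diffusion for the Anderson model on $\bZ^3$ \cite{ESY},
repeated collisions with one impurity lead to an integral of four resolvents.
The need to bound it was the reason for the study in \cite{ES}; see \cite{BDH}
for a recent discussion of its role. A long part of \cite{ES} is spent on
checking the geometric hypotheses for the lattice. In Section~\ref{sec:four} we
avoid that verification by combining decay and Plancherel's identity in the time
variable.

\section{Statement of the main results}\label{sec:results}

\subsection{Theorems on decay and integrability}\label{sec:thms}

We use the setting of \cite{ES}. Fix a smooth real function $e$ on $\bR^3$ or
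$\Tor^3$, and a finite union $\cI$ of compact intervals for which
$\cD=e^{-1}(\cI)$ is compact. Write $C_1=\|e\|_{C^5(\cD)}$ and
$\Sigma_a=\{e=a\}$. For $f\in C^\infty(\cD)$ and $a\in\cI$, let
\begin{equation}\label{mua}
  \wh\mu_a(\xi)=\int_{\Sigma_a}e^{i\xi\cdot p}f(p)\,\rd m_a(p).
\end{equation}
On the torus the exponential is single valued only for $\xi\in\bZ^3$. For other
$\xi$ we interpret \eqref{mua} by cutting $f$ with a fixed smooth partition of
unity and lifting the pieces to $\bR^3$. By $K(p)$ we mean the Gauss curvature
of the level surface through $p$.

\medskip\noindent
{\bf Assumption 1.} $C_2=\min_\cD|\nabla e|>0$.

\medskip\noindent
{\bf Assumption 2.} The vector $\nabla e\times\nabla K$ is nonzero at every zero
of $K$ in $\cD$. Equivalently,
\[
  C_3=\min_\cD\big(|K|+|\nabla e\times\nabla K|\big)>0 .
\]

\noindent
{\bf Assumption 3.} On each $\Sigma_a$, the normal $\nu=\nabla e/|\nabla e|$
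takes no value more than $C_4$ times.

\medskip
By Assumption 2, the set $\Gamma_a=\Sigma_a\cap\{K=0\}$ consists of regular
curves, on which just one principal curvature vanishes. Let $Z$ be a unit vector
in the corresponding principal direction, and let $w$ be a unit tangent to
$\Gamma_a$. A point of $\Gamma_a$ is {\it tangential} if $Z\times w=0$ there.
Let $d_a(p)$ be the distance from $p$ to the set of tangential points. For
$\omega\in S^2$, let $D_a(\omega)$ be the minimum of $|\nu(q)\times\omega|$ over
the tangential points $q$. If there are none, put $d_a=D_a=1$.

\medskip\noindent
{\bf Assumption 4.} Each $\Gamma_a$ has at most $C_5$ tangential points, and
$|Z\times w|\ge C_6\,d_a$ on $\Gamma_a$, where $C_6>0$.

\medskip
We denote by $C^*$ any constant that depends only on $C_1,\dots,C_6$ and on
$\|f\|_{C^2(\cD)}$.

\begin{theorem}\label{thm:main}
If Assumptions 1--4 hold, then for all $a\in\cI$ and all $\xi$,
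\begin{equation}\label{decay}
  |\wh\mu_a(\xi)|\le C^*\langle\xi\rangle^{-3/4}.
\end{equation}
\end{theorem}

Since $D_a\le1$, it follows that for $r>0$, $\omega\in S^2$, $L\ge1$ and
$0<\beta<\frac12$,
\[
  |\wh\mu_a(r\omega)|\le C^*\min\Bigg\{
  \frac{L^2}{\langle r^{3/4}D_a(\omega)^{1/2}\rangle}\,,\;
  \frac{\beta^{-2}}{\langle r^{3/4-\beta}D_a(\omega)^{1/2-\beta}\rangle}\Bigg\}.
\]
These are the two estimates of \cite[Theorem~2.1]{ES}, without the additional
terms $2^{-L}$ and $\langle r\rangle^{-1}$ allowed there.

\begin{corollary}\label{cor:L4}
If Assumptions 1--4 hold, then $\|\wh\mu_a\|_{L^{4+\beta}(\bR^3)}\le C^*$ for
all $a\in\cI$ and all $\beta\ge0$.
\end{corollary}

This contains \cite[Corollary~2.2]{ES}, which bounds the integral of
$|\wh\mu_a|^4$ over $|\xi|\le M$ by $C^*(\log M)^{10}$, and the
$L^{4+\beta}$-norm by $C^*\langle\beta^{-5/2}\rangle$. Bounds of that type need
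much less than Assumptions 2--4.

\begin{proposition}\label{prop:flat}
Suppose that Assumption 1 holds and that $|\kappa_1|+|\kappa_2|>0$ on $\cD$.
Then there is $C=C(e,\cI,f)$ such that for $a\in\cI$, $M\ge2$ and $\beta>0$,
\[
  \int_{|\xi|\le M}|\wh\mu_a(\xi)|^4\,\rd\xi\le C\log M,\qquad
  \|\wh\mu_a\|_{L^{4+\beta}(\bR^3)}\le C(1+\beta^{-1})^{1/4}.
\]
\end{proposition}

\noindent{\it Remark 1.} Our hypotheses are those of \cite{ES}, but there the
minimum defining the number $C_3$ is taken only over $\{K=0\}$. That is not
enough to control $C^*$, either here or in \cite{ES}. To see this, take
$e=\sum_j\theta(p_j)+\eps|p|^2$, where $\theta$ is smooth, convex and zero
exactly on $[-1,1]$, and let $\cI=[1,2]$, $f=1$. For $\eps>0$ we have $K>0$, and
the constants of \cite{ES} can be chosen uniformly as $\eps\to0$. Yet the
limiting surfaces have flat faces, so their Fourier transforms do not decay.

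\medskip\noindent{\it Remark 2.} The proofs are local, and Assumption 3 serves
only to bound the area of $\Sigma_a$. They therefore apply to a single compact
surface, possibly with boundary, on which $K$ has no critical zero and
Assumption 4 holds. One covers the support of $f$ by finitely many patches that
avoid the boundary, and the constants depend on $\Sigma$ and $f$. This gives
\cite[Theorem~2.3]{ES}.

\subsection{The Four Denominator Estimate}

Here $e(p)=\sum_{j=1}^3(1-\cos p_j)$. For $\alpha\in\bR$, $\eta>0$ and
$u\in\Tor^3$, put $R(p)=|\alpha-e(p)+i\eta|^{-1}$ and
\[
  I_{\alpha,\eta}(u)=\int_{(\Tor^3)^3}R(p)R(q)R(r)R(p+q+r-u)\,
  \rd p\,\rd q\,\rd r .
\]

\begin{theorem}\label{thm:four}
There is an absolute constant $C$ such that
$I_{\alpha,\eta}(u)\le C|\log\eta|^5$ for all $\alpha\in\bR$, $u\in\Tor^3$ and
$0<\eta\le\frac12$.
\end{theorem}

In \cite[Theorem~2.4]{ES} the power of the logarithm is $14$, and $\alpha$ must
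stay away from $0,2,3,4,6$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $a\in\cI$, drop it from the notation, and normalize $\|f\|_{C^2}\le1$. The
constants implied by $\lesssim$, $\gtrsim$ and $O(\cdot)$ depend only on
$C_1,\dots,C_6$.

The only result on oscillatory integrals that we quote is van der Corput's lemma
\cite[Section~VIII.1.2]{St}. Let $\varphi$ be real and smooth on a compact
interval, with $|\varphi^{(j)}|\ge\Lambda>0$. If $j\ge2$, or if $j=1$ and
$\varphi'$ is monotone, then for every $C^1$ function $B$ on that interval,
\begin{equation}\label{vdc}
  \Big|\int e^{i\varphi}B\,\rd x\Big|\le
  c_j\,\Lambda^{-1/j}\big(\|B\|_\infty+\|B'\|_1\big),
\end{equation}
where $c_j$ depends only on $j$.

\subsection{The slope as a coordinate}\label{sec:coord}

Take any point of $\Sigma$ as the origin. Choose orthonormal coordinates
$(x,y,z)$ in which the $x$- and $y$-axes are principal directions, with the
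$y$-axis belonging to the curvature of larger modulus. Since $\Sigma$ is closed
and its principal curvatures are $O(1)$, a neighborhood of the origin in
$\Sigma$ is a graph $z=h(x,y)$ over a disc of radius $\gtrsim1$, with
$\nabla h(0)=0$ and $|\nabla h|\le\frac12$. Implicit differentiation of $e=a$
gives $\|h\|_{C^5}\lesssim1$.

We have $K=\det h''/(1+|\nabla h|^2)^2$, so every term of $K$ and of its
gradient contains a second derivative of $h$ as a factor. At the origin,
Assumption 2 therefore gives
\[
  1\lesssim|K|+|\nabla_{x,y}K|\lesssim|h_{yy}|.
\]
Orient the $z$-axis so that $h_{yy}(0)>0$. By the inverse function theorem, $x$
and
\[
  v=h_y(x,y)
\]
are coordinates on a {\it patch} $\{|x|,|v|\le\delta\}$ with $\delta\gtrsim1$.
On the patch $h_{yy}\gtrsim1$, and $y=Y(x,v)$ with $\|Y\|_{C^4}\lesssim1$.
Define
\[
  g(x,v)=h(x,Y)-vY,\qquad k=g_{xx}.
\]
Derivatives of $Y$, $g$ and $k$ always refer to the variables $(x,v)$, and those
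of $h$ to $(x,y)$.

Since $h_y=v$, we have $g_x=h_x$, that is, $(\nabla h)(x,Y)=(g_x,v)$.
Differentiating this in $x$ gives
\begin{equation}\label{key}
  h''\begin{pmatrix}1\\ Y_x\end{pmatrix}=\begin{pmatrix}k\\ 0\end{pmatrix},
  \qquad\mbox{hence}\qquad k=\frac{\det h''}{h_{yy}} .
\end{equation}
Thus $k=\sigma K$ with $\sigma\gtrsim1$ and $\|\sigma\|_{C^1}\lesssim1$. In
particular $\Gamma=\{k=0\}$ in the patch, and by \eqref{key} and Assumption 2,
\begin{equation}\label{A2}
  \|k\|_{C^3}\lesssim1,\qquad |k|+|k_x|+|k_v|\gtrsim1 .
\end{equation}
On $\Gamma$, formula \eqref{key} says that the curves $v=\mathrm{const}$ have
the direction $Z$. The surface gradient of $K$ is orthogonal to $w$ and has
length $\gtrsim1$ there. Assumption 4 therefore becomes
\begin{equation}\label{A4}
  |k_x|\gtrsim|Z\cdot\nabla K|\gtrsim|Z\times w|\gtrsim d
  \qquad\mbox{wherever } k=0 .
\end{equation}

\subsection{A counting lemma}

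\begin{lemma}\label{lem:type}
If $\delta\gtrsim1$ is chosen small enough, then for each patch there is
$j\in\{2,3,4\}$ such that $|\partial_x^jg|\gtrsim1$ throughout the patch.
\end{lemma}

\noindent{\it Proof.} Since $\|k\|_{C^3}\lesssim1$, it suffices to show that
$|k|+|k_x|+|k_{xx}|\gtrsim1$ at the origin. Suppose that this sum is at most a
small number $\eps>0$. By \eqref{A2}, $|k_v|\gtrsim1$ in a neighborhood of the
origin of size $\gtrsim1$. By Taylor's formula,
\[
  |k(x,0)|+|k_x(x,0)|\lesssim\eps\qquad\mbox{for } |x|\le\sqrt\eps .
\]
For each such $x$, the function $k(x,\cdot)$ therefore has a zero $v=O(\eps)$.
There $d\lesssim|k_x|\lesssim\eps$ by \eqref{A4}, so this zero lies within
$O(\eps)$ of a tangential point. The values of $x$ that belong to one tangential
point form a set of diameter $O(\eps)$, and at most $C_5$ such sets cover
$[-\sqrt\eps,\sqrt\eps]$. Hence $\sqrt\eps\lesssim\eps$, that is,
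$\eps\gtrsim1$. $\;\;\Box$

\subsection{The estimate on a patch}\label{sec:patch}

Each patch contains a geodesic disc of a fixed radius $2\rho\gtrsim1$ about its
center. Taking a maximal $\rho$-separated set of centers, we obtain a partition
of unity subordinate to the patches, with $C^2$-norms $O(1)$. It has $O(1)$
members. Indeed, the discs of radius $\rho/2$ about the centers are disjoint,
each has $\int|K|\,\rd m\gtrsim1$ by Assumption 2, and
$\int_\Sigma|K|\,\rd m\le4\pi C_4$ by Assumption 3. So it suffices to prove
\eqref{decay} for
\begin{equation}\label{J}
  J(\xi)=\iint e^{i(\xi_1x+\xi_2y+\xi_3h(x,y))}\,b(x,y)\,\rd x\,\rd y,
\end{equation}
where $b$ is supported inside one patch and $\|b\|_{C^2}\lesssim1$.

We may assume that $|\xi|\ge2$. If $\xi_1$ or $\xi_2$ is the component of
largest modulus, then the corresponding derivative of the phase has modulus
$\gtrsim|\xi|$, because $|\nabla h|\le\frac12$. An integration by parts then
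gives $|J|\lesssim|\xi|^{-1}$. Up to complex conjugation, we are left with
$\xi=\lambda(s,t,1)$, where $\lambda\ge1$ and $|s|,|t|\le1$.

Put $\phi=h+sx+ty$ and $u=\phi_y=v+t$. Then
\[
  e^{i\lambda\phi}=\frac{1}{1+\lambda u^2}\,(1-iu\,\partial_y)\,e^{i\lambda\phi}.
\]
Insert this in \eqref{J}, integrate by parts once in $y$, and substitute
$\rd y=\rd v/h_{yy}$. Since $\phi=g+sx+uY$, we obtain the identity
\begin{equation}\label{identity}
  J=\int_{-\delta}^{\delta}\frac{\rd v}{1+\lambda u^2}
    \int_{-\delta}^{\delta}e^{i\lambda(g+sx+uY)}B\,\rd x,
  \qquad
  B=\frac{b+iu\,b_y}{h_{yy}}+i\,\frac{1-\lambda u^2}{1+\lambda u^2}\,b .
\end{equation}
In the inner integral $u$ is a constant with $|u|\le2$, so
$\|B(\cdot,v)\|_{C^1}\lesssim1$ uniformly in $\lambda$.

By Lemma~\ref{lem:type} and $\|Y\|_{C^4}\lesssim1$, there is $c\gtrsim1$ such
that $|\partial_x^j(g+sx+uY)|\gtrsim1$ whenever $|u|\le c$. For these $u$, the
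inner integral is $O(\lambda^{-1/4})$ by \eqref{vdc}. For $|u|>c$, the inner
integral is $O(1)$ and the weight in front of it is $O(\lambda^{-1})$. Therefore
\[
  |J|\lesssim\lambda^{-1/4}\int_\bR\frac{\rd u}{1+\lambda u^2}+\lambda^{-1}
  \lesssim\lambda^{-3/4}.
\]
This proves Theorem~\ref{thm:main}. $\;\;\Box$

\subsection{Proof of Corollary \ref{cor:L4} and Proposition \ref{prop:flat}}

Again it suffices to treat $J$. For fixed $\xi_3$, it is the two-dimensional
Fourier transform of $e^{i\xi_3h}b$, whose $L^2$-norm does not depend on
$\xi_3$. By Plancherel's identity, for $\beta\ge0$,
\begin{equation}\label{planch}
  \iint|J(\xi)|^{4+\beta}\,\rd\xi_1\rd\xi_2\le
  4\pi^2\|b\|_2^2\;\sup_{\xi_1,\xi_2}|J(\xi)|^{2+\beta}.
\end{equation}
For $\beta=0$, the right side is $O(\langle\xi_3\rangle^{-3/2})$ by
Section~\ref{sec:patch}. Hence $\|J\|_4\lesssim1$. Since also
$\|J\|_\infty\lesssim1$, the corollary follows.

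Under the hypotheses of the proposition, compactness still provides a bounded
number of patches on which $h_{yy}$ is bounded below, uniformly in $a$. Applying
\eqref{vdc} with $j=2$ to the $y$-integral in \eqref{J} gives
$|J|\le C\langle\xi_3\rangle^{-1/2}$. The right side of \eqref{planch} is then
at most $C^{4+\beta}\langle\xi_3\rangle^{-1-\beta/2}$. Integrate over
$|\xi_3|\le M$ if $\beta=0$, and over $\bR$ if $\beta>0$. $\;\;\Box$

\section{Proof of the Four Denominator Estimate}\label{sec:four}

In this section $e(p)=\sum_j(1-\cos p_j)$, and all implied constants are
absolute. Let $E_0=[-1,1]$ and $E_l=\{t:2^{l-1}<|t|\le2^l\}$ for $l\ge1$. Put
\[
  U_t(x)=\int_{\Tor^3}e^{i(te(p)-p\cdot x)}\,\rd p,\qquad x\in\bZ^3 .
\]

\begin{lemma}\label{lem:bessel}
For all $l\ge0$ and $x\in\bZ^3$ we have
$\int_{E_l}|U_t(x)|\,\rd t\lesssim2^{-l/2}$.
\end{lemma}

The lemma comes from a known bound for Bessel functions, which Korotyaev and
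M\o ller \cite{KM} used in the same way to estimate the lattice resolvent. We
include its proof at the end.

\medskip\noindent{\it Proof of Theorem \ref{thm:four}.}
Fix $\chi\in C_0^\infty(\bR)$ with $\chi=1$ on $[0,6]$, and write
\[
  F(a)=\frac{\chi(a)}{|\alpha-a+i\eta|}=\int_\bR\widetilde F(t)e^{ita}\,\rd t,
  \qquad
  F_l(a)=\int_{E_l}\widetilde F(t)e^{ita}\,\rd t .
\]
Since $\|F\|_1\lesssim|\log\eta|$ and $\|F'\|_1\lesssim\eta^{-1}$, we have
\[
  |\widetilde F|\lesssim A_l:=\min\{|\log\eta|,\,2^{-l}\eta^{-1}\}
  \quad\mbox{on } E_l,\qquad \sum_lA_l\lesssim|\log\eta|^2 .
\]
The Fourier coefficients of $F_l\circ e$ are
$G_l(x)=\int_{E_l}\widetilde F(t)U_t(x)\,\rd t$. They satisfy
\begin{equation}\label{Gl}
  \|G_l\|_{\ell^\infty}\lesssim2^{-l/2}A_l,\qquad
  \|G_l\|_{\ell^2}\lesssim2^{l/2}A_l .
\end{equation}
The first bound is immediate from Lemma~\ref{lem:bessel}. For the second, note
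that the image of $\rd p$ under $e$ has a bounded density, because its Fourier
transform $U_t(0)$ is integrable by the same lemma. Plancherel's identity on
$\Tor^3$ and on $\bR$ then gives
$\|G_l\|_{\ell^2}\lesssim\|F_l\|_{L^2(\bR)}\lesssim2^{l/2}A_l$.

The function $R=F\circ e$ is even, so $I_{\alpha,\eta}=R*R*R*R$. Expanding in a
Fourier series and using \eqref{Gl}, we find
\begin{align*}
  I_{\alpha,\eta}(u)&\lesssim\sum_{x\in\bZ^3}\Big|\sum_lG_l(x)\Big|^4
  \lesssim\sum_{l_1\le l_2\le l_3\le l_4}
   \|G_{l_1}\|_{\ell^2}\|G_{l_2}\|_{\ell^2}
   \|G_{l_3}\|_{\ell^\infty}\|G_{l_4}\|_{\ell^\infty}\\
  &\lesssim|\log\eta|^3\sum_{l_1\le l_2\le l_3\le l_4}
   2^{(l_1+l_2-l_3-l_4)/2}A_{l_4}
  \lesssim|\log\eta|^3\sum_lA_l\lesssim|\log\eta|^5 .
\end{align*}
The geometric series were summed in the order $l_1,l_2,l_3$. $\;\;\Box$

\medskip\noindent{\it Proof of Lemma \ref{lem:bessel}.}
The case $l=0$ is trivial. We have $|U_t(x)|=\prod_jW_{|x_j|}(|t|)$, where
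\[
  W_n(t)=\Big|\int_{-\pi}^{\pi}e^{i\varphi(s)}\,\rd s\Big|,\qquad
  \varphi(s)=t\cos s+ns .
\]
Let $t\ge1$, $n\ge0$ and $\tau=|t-n|>0$. We claim that
$W_n(t)\lesssim(t\tau)^{-1/4}$. Direct computation gives
\[
  (\varphi'')^2+(\varphi''')^2=t^2,\qquad
  (\varphi'')^2-(n+t\sin s)\,\varphi'=t^2-n^2 .
\]
By the first identity, $|\varphi''|\ge t/2$ or $|\varphi'''|\ge t/2$ at each
point. By the second, $|\varphi'|\ge\tau/2$ or $(\varphi'')^2\ge t\tau/2$ at
each point. In either case $[-\pi,\pi]$ splits into boundedly many intervals on
which one alternative holds and $\varphi'$ is monotone. Hence \eqref{vdc} gives
both
\[
  W_n(t)\lesssim t^{-1/3}\qquad\mbox{and}\qquad
  W_n(t)\lesssim\tau^{-1}+(t\tau)^{-1/4}.
\]
The claim follows from the first bound if $\tau\le t^{1/3}$, and from the second
otherwise. Finally, by H\"older's inequality,
\[
  \int_{E_l}|U_t(x)|\,\rd t\lesssim
  \sup_{n\ge0}\int_{2^{l-1}}^{2^l}\frac{\rd t}{(t\,|t-n|)^{3/4}}
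  \lesssim2^{-3l/4}\,2^{l/4}=2^{-l/2}. \qquad\Box
\]

\end{document}
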